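\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage[top=3cm,bottom=3cm,left=3cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{H\arabic{assumption}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\FMR}{FMR}
\DeclareMathOperator{\mFMR}{mFMR}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\proc}{\mathcal{C}}
\newcommand{\PI}{\widehat{\mathcal{C}}_\alpha}
\newcommand{\Sh}{\widehat{S}_\alpha}

\title{A short proof of false membership rate control\\
and near optimality for the plug-in procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

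\begin{abstract}
In a mixture model, a clustering can be made reliable by leaving the most
doubtful observations unlabelled. Marandon, Rebafka, Roquain and Sokolovska
proved that, up to explicit remainders, a plug-in rule of this kind keeps the
false membership rate below a given level and labels as many items as possible.
Their proof locates the random threshold of the rule by means of empirical
process theory. We give a proof that rests on one inequality for sorted real
numbers and on the variance of two sample means. It needs no
Vapnik--Chervonenkis condition, no regularity of the optimal threshold and no
theory of the oracle procedure. It also gives more: for an estimation error
$\epsilon$, the remainder $\sqrt{\epsilon}+\sqrt{\log n/n}$ is reduced to
$\epsilon+1/\sqrt n$.
\end{abstract}

\noindent{\bf Keywords.} Abstention, clustering, false membership rate,
knapsack problem, mixture models.

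\section{Introduction}

\subsection{Background}

When the components of a mixture overlap, even the Bayes rule mislabels a
fixed fraction of the sample. \citet{MRRS} therefore label only a selected
subset, and ask that the expected proportion of errors in this subset, the
false membership rate (FMR), be at most $\alpha$. Their plug-in procedure
estimates the posterior error probability of each item, and selects the largest
possible set on which these estimates average at most $\alpha$.

Their main result (Theorem~2 there, with Theorem~1 as its asymptotic
counterpart) has two parts. The FMR of this procedure exceeds $\alpha$ by a
small remainder at most, and no procedure with marginal FMR at most $\alpha$
selects noticeably more items.

\subsection{Aim and approach}

Our aim is to prove these two theorems by an elementary argument. Let $T$ be
the posterior error probability of an item under the true parameter. The proof
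is organized around the number
\[
\kappa=\E(\alpha-T)_+ ,
\]
the average room left below the level by the easy items. It uses two
observations.
\begin{itemize}
\item The empirical version of $\kappa$ is a lower bound both for the fraction
of selected items and for the amount by which the estimated error probability
of an unselected item exceeds $\alpha$. This holds for every sample, so it does
not matter that the same data served to estimate the parameter.
\item A competing selection $S$ may be replaced by the weights
$\P(i\in S\mid X_i)$. These preserve the expected size and the marginal
constraint, and they are independent. The plug-in procedure can thus be
compared with $S$ directly, without finding the best competitor.
\end{itemize}

\subsection{Presentation of the results}

\begin{itemize}
\item Theorem~\ref{th:cons} gives asymptotic validity and optimality for any
consistent estimator. The only regularity it asks for is continuity of the
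densities in the parameter.
\item Theorem~\ref{th:rates} gives the bounds of \citet{MRRS}, with constants
that depend on fewer quantities, and a sharper bound that is linear in the
estimation error.
\item Both follow from a finite-sample inequality, Theorem~\ref{th:general},
which assumes only $\kappa>0$.
\end{itemize}

\subsection{Relation to previous work}

\paragraph{Comparison to \citet{MRRS}}
The model, the procedure and the theorems reproved here are due to these
authors. We refer throughout to the arXiv text, whose proof is the only one we
know. That proof is related to \citet{RRV}. It first studies the oracle
threshold and shows its optimality (see also \citealp{MH} for known
parameters). It then bounds the perturbation of several population
functionals, controls three empirical processes through Rademacher
complexities and Vapnik--Chervonenkis (VC) dimensions, and traps the empirical
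threshold between two oracle thresholds. None of these steps is needed below.
The reason is that we never perturb an indicator $\ind\{T<t\}$, but only
$1$-Lipschitz functions of the posterior probabilities.

\paragraph{Relation to multiple testing and knapsack problems}
The selection step is the rule of \citet{SC} for local false discovery rates.
\citet{BCDS} read such rules as filling a knapsack whose capacity is supplied
by the items below the level, and prove asymptotic optimality; $\kappa$ is this
capacity per item. Our Lemma~\ref{lem:sort} combines two classical ideas: the
bound of \citet{Dantzig} for the fractional knapsack, and the bound on a
Lagrange multiplier that a strictly feasible (Slater) point provides. Its sign
argument is of Neyman--Pearson type, as is the one that \citet{CSW} and
\citet{MRRS} apply to the oracle. Replacing a rule by its marginal acceptance
probabilities is the usual fluid relaxation in resource allocation.
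\citet{ACSZ} use this relaxation under an average-cost constraint, and obtain
$\sqrt n$ regret in an online problem with observed costs. The contribution
here is to combine these ideas so that they handle estimated posteriors, with
rates and without uniform concentration.

\subsection{Organization of the paper}

Sections~\ref{sec:setting} and~\ref{sec:method} recall the setting and the
procedure. The theorems are stated in Section~\ref{sec:theory} and discussed in
Section~\ref{sec:disc}. Appendix~\ref{app:main} contains the main argument, and
Appendix~\ref{app:lemmas} proves two short lemmas that translate the
assumptions into constants.

\section{Setting}\label{sec:setting}

\subsection{Model}

The pairs $(Z_i,X_i)$, $1\le i\le n$, are independent copies of
$(Z,X)\in\{1,\dots,Q\}\times\R^d$, and only $\mathbf X=(X_1,\dots,X_n)$ is
observed. Under the parameter $\theta=(\pi,\phi)$, the label $Z$ equals $q$
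with probability $\pi_q>0$, and $X$ then has density $f_{\phi_q}$, taken from a
family $\{f_u,u\in\mathcal U\}$ that is jointly Borel in $(u,x)$. The parameter
set $\Theta$ is an open subset of a Euclidean space. We write $[Q]$ for the set
of permutations of the labels, and
$\theta^\sigma=(\pi_{\sigma(q)},\phi_{\sigma(q)})_q\in\Theta$ for the parameter
relabelled by $\sigma\in[Q]$. The symbols $\P$ and $\E$ always refer to the true
parameter $\theta^*$. The level $\alpha\in(0,1)$ is fixed.

\subsection{Procedure and criteria}

A procedure $\proc=(\widehat{\mathbf Z},S)$ consists of labels
$\widehat{\mathbf Z}\in\{1,\dots,Q\}^n$ and of a set $S\subset\{1,\dots,n\}$,
both measurable functions of $\mathbf X$.

\begin{definition}[\citealp{MRRS}]
Let $V(\proc)=\min_{\sigma\in[Q]}\sum_{i\in S}
\P(Z_i\ne\sigma(\hat Z_i)\mid\mathbf X)$. The false membership rate and its
marginal version are
\[
\FMR(\proc)=\E\,\frac{V(\proc)}{\max(|S|,1)},\qquad
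\mFMR(\proc)=\frac{\E V(\proc)}{\E|S|}\qquad(\text{with }0/0=0).
\]
\end{definition}

\subsection{Notation}

We put $x_+=\max(x,0)$ and
\[
\ell_q(x,\theta)=\frac{\pi_qf_{\phi_q}(x)}{\sum_{k}\pi_kf_{\phi_k}(x)},\qquad
T(x,\theta)=1-\max_q\ell_q(x,\theta),
\]
with $\ell_q=1/Q$, say, where the denominator vanishes. We abbreviate
$T=T(X,\theta^*)$ and $T_i=T(X_i,\theta^*)$. Since the pairs are independent,
every procedure satisfies
\begin{equation}\label{eq:V}
V(\proc)=\min_{\sigma\in[Q]}\sum_{i\in S}
\bigl(1-\ell_{\sigma(\hat Z_i)}(X_i,\theta^*)\bigr)\ \ge\ \sum_{i\in S}T_i .
\end{equation}

\section{Method}\label{sec:method}

Given an estimator $\hat\theta=\hat\theta(\mathbf X)\in\Theta$, the plug-in
procedure $\PI=(\widehat{\mathbf Z},\Sh)$ is the following. Ties are broken in
any measurable way.
\begin{enumerate}
\item Let $\hat Z_i$ maximize $q\mapsto\ell_q(X_i,\hat\theta)$, and let
$\hat T_i=T(X_i,\hat\theta)$.
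\item Sort these values as $\hat T_{(1)}\le\dots\le\hat T_{(n)}$, and let $K$ be
the largest $k\in\{0,\dots,n\}$ such that
$\sum_{j\le k}(\hat T_{(j)}-\alpha)\le0$.
\item Let $\Sh$ consist of the first $K$ items in this order.
\end{enumerate}

\section{Theoretical guarantees for the plug-in procedure}\label{sec:theory}

\subsection{Additional notation and assumptions}

Our bounds are expressed through
\[
\kappa=\E(\alpha-T)_+,\qquad
\eta(\epsilon)=\P\Bigl(\min_{\sigma\in[Q]}
\|\hat\theta^\sigma-\theta^*\|\ge\epsilon\Bigr).
\]
The next quantities come from \citet{MRRS}, and serve only to state the results
in their terms. Let $\mFMR^*_t=\E(T\mid T<t)$, read as $0$ if $\P(T<t)=0$, and
\begin{align*}
t^*(\beta)&=\sup\{t\in[0,1]:\mFMR^*_t\le\beta\},&
\bar\alpha&=\mFMR^*_1,\\
\alpha_c&=\inf\{\mFMR^*_t: t\in(0,1],\ \mFMR^*_t>0\},&
s^*&=\P\bigl(T<t^*(\tfrac{\alpha+\alpha_c}2)\bigr).
\end{align*}
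We keep three of their conditions, numbered 2, 3(i) and 3(ii) in their paper.

\begin{assumption}\label{H1}
Almost surely, $u\mapsto f_u(X)$ is continuous.
\end{assumption}

\begin{assumption}\label{H2}
Almost surely, $u\mapsto f_u(X)$ is of class $\mathcal C^1$. Moreover, for some
$r,C_1>0$, the gradients below exist and
\[
\sum_{q=1}^Q\E\sup_{\theta\in\Theta,\ \|\theta-\theta^*\|\le r}
\|\nabla_\theta\ell_q(X,\theta)\|\le C_1 .
\]
\end{assumption}

As $\Theta$ is open, we may and do take $r$ so small that this ball lies in
$\Theta$.

\begin{assumption}\label{H3}
The function $t\mapsto\P(T<t)$ is $C_2$-Lipschitz on $[0,1]$.
\end{assumption}

\subsection{Results}

\begin{theorem}[Asymptotic optimality]\label{th:cons}
Let $\alpha>\alpha_c$. Suppose that Assumption~\ref{H1} holds and that
$\eta(\epsilon)\to0$ as $n\to\infty$, for each $\epsilon>0$. Then
\[
\limsup_n\FMR(\PI)\le\alpha,\qquad\limsup_n\mFMR(\PI)\le\alpha,
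\]
and every sequence of procedures $\proc=(\widehat{\mathbf Z},S)$ with
$\mFMR(\proc)\le\alpha$ satisfies
\[
\liminf_n\bigl\{n^{-1}\E|\Sh|-n^{-1}\E|S|\bigr\}\ge0 .
\]
\end{theorem}

\begin{theorem}[Optimality with rates]\label{th:rates}
Let $\alpha>\alpha_c$, so that $\kappa>0$ and $s^*>0$, and suppose that
Assumption~\ref{H2} holds. Take any $\epsilon\in(0,r]$, or any $\epsilon>0$ if
$C_1\ge1/r$. Then, for every estimator and every procedure
$\proc=(\widehat{\mathbf Z},S)$ with $\mFMR(\proc)\le\alpha$, the bounds
\begin{align*}
\FMR(\PI)&\le\alpha+\rho+\eta(\epsilon),\\
n^{-1}\E|\Sh|-n^{-1}\E|S|&\ge-\rho-\eta(\epsilon)
\end{align*}
hold in each of the following cases:
\begin{itemize}
\item[(i)] $n\ge1$ and $\rho=2(C_1\epsilon+n^{-1/2})/\kappa$;
\item[(ii)] Assumption~\ref{H3} holds, $n\ge3$ and
$\rho=A\sqrt\epsilon+B\sqrt{\log n/n}$, where
\[
A=16\sqrt{C_1}\,C_2/s^{*2},\qquad B=16\,C_2/s^{*2}.
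\]
\end{itemize}
\end{theorem}

Theorem~\ref{th:cons} contains Theorem~1 of \citet{MRRS}, and
Theorem~\ref{th:rates}(ii) with $\epsilon=\epsilon_n$ contains their Theorem~2.
The latter has an extra term $5/n^2$, and its constants $A$ and $B$ may depend
on $Q$, on two VC dimensions and on a Lipschitz constant of $t^*$, as well as on
$C_1$, $C_2$ and $s^*$. The following hypotheses of theirs are no longer needed:
continuity and strict monotonicity of the distribution functions of the
posterior statistics (their Assumption~1), the Lipschitz condition on $t^*$
(3(iii)), finite VC dimensions (4), a countable range for $\hat\theta$ (5), and
$\alpha<\bar\alpha$.

\begin{remark}[Range of $\epsilon$]
The original theorem concerns a sequence $\epsilon_n\to0$ and large $n$, and its
proof requires $\epsilon_n$ to be below a constant depending on
$(\alpha,\theta^*)$. The condition $\epsilon\le r$ plays that role here. Since
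$C_1$ can always be enlarged to $\max(C_1,1/r)$ in Assumption~\ref{H2}, one can
also dispense with it.
\end{remark}

Case~(i) improves the rate. If $\eta(C\sqrt{\log n/n})\le1/n$ for some $C$, as in
the Gaussian examples of \citet{MRRS}, the total remainder is
$O((\log n/n)^{1/2})$ instead of $O((\log n/n)^{1/4})$.

\section{Conclusion and discussion}\label{sec:disc}

The guarantees of the plug-in procedure do not depend on the behaviour of its
threshold. It is enough that the average error on the posterior probabilities
and $n^{-1/2}$ be small compared with $\kappa$. We have not tried to optimize
the dependence on $\kappa$.

As in the original theorems, the competitors are constrained through the mFMR.
This is what makes the constraint linear in the weights $\P(i\in S\mid X_i)$.
The distinction is known to matter in multiple testing, where rules
constrained only through the expected ratio can do strictly better, even
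asymptotically \citep{NW}.

\appendix

\section{Proof of Theorems~\ref{th:cons} and~\ref{th:rates}}\label{app:main}

\subsection{A general result}

For $\epsilon>0$, define\footnote{The set $\{D_\epsilon>u\}$ is the projection of
a Borel set, so $D_\epsilon$ is measurable for the completed law of $X$.}
\[
D_\epsilon(x)=\sup_{\theta\in\Theta,\ \|\theta-\theta^*\|<\epsilon}\
\max_q|\ell_q(x,\theta)-\ell_q(x,\theta^*)|\in[0,1],\qquad
w(\epsilon)=\E D_\epsilon(X).
\]

\begin{theorem}\label{th:general}
Suppose that $\kappa>0$. Let $n\ge1$, $\epsilon>0$ and
$\Delta=2(w(\epsilon)+n^{-1/2})/\kappa$. For every estimator and every procedure
$\proc=(\widehat{\mathbf Z},S)$ with $\mFMR(\proc)\le\alpha$,
\begin{align}
\FMR(\PI)&\le\alpha+\Delta+\eta(\epsilon),\label{eq:FMR}\\
\mFMR(\PI)&\le\alpha+2\bigl(w(\epsilon)+\eta(\epsilon)\bigr)/\kappa,
\label{eq:mFMR}\\
n^{-1}\E|\Sh|&\ge n^{-1}\E|S|-\Delta-\eta(\epsilon).\label{eq:sel}
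\end{align}
\end{theorem}

The assumptions enter only through the next two lemmas, which are proved in
Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:w}
Under Assumption~\ref{H1}, $w(\epsilon)\to0$ as $\epsilon\to0$. Under
Assumption~\ref{H2}, $w(\epsilon)\le C_1\epsilon$ for $\epsilon\le r$, and for
all $\epsilon$ if $C_1\ge1/r$.
\end{lemma}

\begin{lemma}\label{lem:kappa}
If $\alpha>\alpha_c$, then $s^*>0$ and $\kappa>0$. If Assumption~\ref{H3} also
holds, then $\kappa\ge s^{*2}/(8C_2)$.
\end{lemma}

\paragraph{Proof of Theorem~\ref{th:cons}}
Theorem~\ref{th:general} applies by Lemma~\ref{lem:kappa}. In
\eqref{eq:FMR}--\eqref{eq:sel}, let $n\to\infty$ with $\epsilon$ fixed, and then
let $\epsilon\to0$ using Lemma~\ref{lem:w}.\qed

\paragraph{Proof of Theorem~\ref{th:rates}}
It suffices to check that $\Delta\le\rho$. In case~(i), this is
Lemma~\ref{lem:w}. In case~(ii), use
$w(\epsilon)\le\sqrt{w(\epsilon)}\le\sqrt{C_1\epsilon}$, $\log n\ge1$, and
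$2/\kappa\le16C_2/s^{*2}$ from Lemma~\ref{lem:kappa}.\qed

\subsection{Preliminary steps for proving Theorem~\ref{th:general}}

\begin{lemma}\label{lem:sort}
Let $-1\le a_1\le\dots\le a_n$, let $K$ be the largest $k\in\{0,\dots,n\}$ with
$\sum_{i\le k}a_i\le0$, and let $m=n^{-1}\sum_i(-a_i)_+$. Then $m\le K/n$, and
for all $\varphi_1,\dots,\varphi_n\in[0,1]$,
\begin{equation}\label{eq:sort}
m\Bigl(\sum_{i=1}^n\varphi_i-K-1\Bigr)_+\le
\Bigl(\sum_{i=1}^n\varphi_ia_i\Bigr)_+ .
\end{equation}
\end{lemma}

\begin{proof}
The negative terms are all among the first $K$, and each is at least $-1$.
Hence $nm\le K$. If $K=n$, the left side of \eqref{eq:sort} is zero. Otherwise,
put $c=a_{K+1}$. By maximality of $K$ we have $\sum_{i\le K+1}a_i>0$, and so
$c>0$. The positive terms of this sum add up to at most $nc$, and its negative
terms add up to $-nm$. Therefore $m\le c$. Next, $a_i-c$ is nonpositive for
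$i\le K+1$ and nonnegative for $i>K+1$, so
\[
\sum_{i=1}^n\varphi_i(a_i-c)\ge\sum_{i\le K+1}(a_i-c)\ge-(K+1)c .
\]
This says that $c(\sum_i\varphi_i-K-1)\le\sum_i\varphi_ia_i$. Take positive
parts and use $m\le c$.
\end{proof}

We need one fact about fluctuations. If $W$ is the average of $n$ independent
variables, each with values in an interval of length one, then
\begin{equation}\label{eq:var}
\E|W-\E W|\le\sqrt{\operatorname{Var}W}\le\frac1{2\sqrt n}.
\end{equation}

\subsection{Proof of Theorem~\ref{th:general}}

Write $w=w(\epsilon)$, $\eta=\eta(\epsilon)$ and $V=V(\PI)$, and note that
$0\le V\le K=|\Sh|$. The event
$\Omega=\{\min_\sigma\|\hat\theta^\sigma-\theta^*\|<\epsilon\}$ has probability
$1-\eta$. Set
\[
\bar D=\frac1n\sum_{i=1}^nD_\epsilon(X_i),\qquad
\kappa_n=\frac1n\sum_{i=1}^n(\alpha-T_i)_+,\qquad
\hat\kappa=\frac1n\sum_{i=1}^n(\alpha-\hat T_i)_+ ,
\]
so that $\E\bar D=w$ and $\E\kappa_n=\kappa$. Lemma~\ref{lem:sort} applies to
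$a_j=\hat T_{(j)}-\alpha$, with $m=\hat\kappa$. In particular,
$\hat\kappa\le K/n$.

\paragraph{Step 1: effect of the estimation error}
On $\Omega$, there is a permutation $\sigma$ such that
$|\ell_{\sigma(q)}(X_i,\hat\theta)-\ell_q(X_i,\theta^*)|\le D_\epsilon(X_i)$ for
all $i$ and $q$. Comparing the maxima over $q$, and then taking
$q=\sigma^{-1}(\hat Z_i)$, we get
\begin{equation}\label{eq:pointwise}
|\hat T_i-T_i|\le D_\epsilon(X_i),\qquad
1-\ell_{\sigma^{-1}(\hat Z_i)}(X_i,\theta^*)\le\hat T_i+D_\epsilon(X_i).
\end{equation}
Together with the equality in \eqref{eq:V} and with
$\sum_{i\in\Sh}\hat T_i\le\alpha K$, this gives
\begin{equation}\label{eq:onOmega}
\kappa_n\le\hat\kappa+\bar D\quad\text{and}\quad V\le\alpha K+n\bar D
\qquad\text{on }\Omega .
\end{equation}
Let $H$ be any random variable with values in $[0,1]$. By the first inequality,
$\kappa H\le\hat\kappa H+\bar D+|\kappa_n-\kappa|$ on $\Omega$. Applying
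\eqref{eq:var} to $\kappa_n$, and bounding $H$ by $1$ outside $\Omega$, we obtain
\begin{equation}\label{eq:H}
\E H\le\frac1\kappa\Bigl(\E[\hat\kappa H\ind_\Omega]+w+\frac1{2\sqrt n}\Bigr)
+\eta .
\end{equation}

\paragraph{Step 2: the FMR}
Take $H=(V/\max(K,1)-\alpha)_+$, so that $\FMR(\PI)\le\alpha+\E H$. On $\Omega$,
\eqref{eq:onOmega} gives
\[
\hat\kappa H\le KH/n=(V-\alpha K)_+/n\le\bar D .
\]
Hence $\E[\hat\kappa H\ind_\Omega]\le w$, and \eqref{eq:H} yields
\eqref{eq:FMR}.

\paragraph{Step 3: the mFMR}
Take expectations in \eqref{eq:onOmega}, using $\kappa_n\le1$ and $V\le n$
outside $\Omega$. This gives
\[
\kappa\le\E K/n+w+\eta,\qquad \E V\le\alpha\E K+n(w+\eta).
\]
The number $h=(\mFMR(\PI)-\alpha)_+$ lies in $[0,1]$, and the second inequality
says that $h\,\E K/n\le w+\eta$. Multiplying the first by $h$, we get
$\kappa h\le2(w+\eta)$, which is \eqref{eq:mFMR}.

\paragraph{Step 4: the selection rate}
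For the competitor $\proc$, let
\[
\varphi_i=\P(i\in S\mid X_i),\qquad
Y=\frac1n\sum_{i=1}^n\varphi_i(T_i-\alpha).
\]
Then $\E\sum_i\varphi_i=\E|S|$. Since $T_i$ is a function of $X_i$, we get from
\eqref{eq:V} that
\[
n\,\E Y=\E\sum_{i\in S}(T_i-\alpha)\le\E V(\proc)-\alpha\E|S|\le0 .
\]
The $i$th term of $Y$ depends on $X_i$ alone and lies in $[-\alpha,1-\alpha]$.
So \eqref{eq:var} gives $\E Y_+\le\E|Y-\E Y|\le1/(2\sqrt n)$.

Now take $H=n^{-1}(\sum_i\varphi_i-K-1)_+\in[0,1]$. Apply \eqref{eq:sort} with
the weights listed in the order of the $\hat T_i$, and then
\eqref{eq:pointwise}. On $\Omega$,
\[
\hat\kappa H\le\Bigl(\frac1n\sum_{i=1}^n\varphi_i(\hat T_i-\alpha)\Bigr)_+
\le Y_++\bar D .
\]
Hence $\E[\hat\kappa H\ind_\Omega]\le w+1/(2\sqrt n)$, and \eqref{eq:H} yields
\[
\frac{\E|S|-\E K}{n}\le\E H+\frac1n
\le\frac{2w+n^{-1/2}}{\kappa}+\eta+\frac1n\le\Delta+\eta ,
\]
where the last step uses $\kappa\le1$. This is \eqref{eq:sel}.\qed

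\section{Proofs of lemmas}\label{app:lemmas}

\paragraph{Proof of Lemma~\ref{lem:w}}
The true mixture density is almost surely positive at $X$. Under
Assumption~\ref{H1}, each $\ell_q(X,\cdot)$ is therefore almost surely continuous
at $\theta^*$. Thus $D_\epsilon(X)\to0$ almost surely, and $w(\epsilon)\to0$ by
dominated convergence. Under Assumption~\ref{H2} and for $\epsilon\le r$, the
mean value inequality gives
\[
D_\epsilon(X)\le\epsilon\sum_{q=1}^Q\sup_{\|\theta-\theta^*\|\le r}
\|\nabla_\theta\ell_q(X,\theta)\| ,
\]
whence $w(\epsilon)\le C_1\epsilon$. If $\epsilon>r$ and $C_1\ge1/r$, then
$w(\epsilon)\le1\le C_1\epsilon$.\qed

\paragraph{Proof of Lemma~\ref{lem:kappa}}
Let $\beta=(\alpha+\alpha_c)/2$ and $F=\{T<t^*(\beta)\}$, so that $s^*=\P(F)$.
Since $\beta>\alpha_c$, some $t$ satisfies $0<\mFMR^*_t<\beta$. For this $t$ we
have $\P(T<t)>0$ and $t\le t^*(\beta)$, so $s^*>0$.

The condition $\mFMR^*_t\le\beta$ is equivalent to
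$\E[(\beta-T)\ind\{T<t\}]\ge0$. This expectation is left-continuous in $t$, so
the condition holds at $t=t^*(\beta)$. Consequently,
\[
\kappa\ge\E[(\alpha-T)\ind_F]\ge(\alpha-\beta)s^*>0 .
\]
Finally, suppose that Assumption~\ref{H3} holds. As $0\le T<1$, the function
$t\mapsto\P(T<t)$ is $C_2$-Lipschitz on all of $\R$, and so
$\P(|T-\alpha|<u)\le2C_2u$ for $u>0$. By the identity $2x_+=|x|+x$ and the last
display,
\[
2\kappa\ge\E\bigl[|\alpha-T|\ind_F\bigr]
=\int_0^\infty\P\bigl(F\cap\{|T-\alpha|\ge u\}\bigr)\,du
\ge\int_0^\infty(s^*-2C_2u)_+\,du=\frac{s^{*2}}{4C_2},
\]
which is the claimed bound.\qed

\end{document}
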